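\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pe}{\varphi_\varepsilon}
\newcommand{\fe}{\bar\varphi_\varepsilon}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\begin{document}
\title{A short proof of the Hamilton--Jacobi limit for selection-mutation models with a small population correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a trait-structured population with strong competition, small mutations, and an extra mortality away from the traits whose density exceeds a polynomial threshold. Jabin derived a closed Hamilton--Jacobi equation as the limit of this model. We give a short proof of his theorem, based on a local Feynman--Kac estimate and an energy inequality. It needs neither viscosity solutions nor any assumption on the level sets of the growth rate.
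\end{abstract}

\section{Introduction}
\subsection{The model and its scaling}
Let $u_\ep(t,x)$ be the density of individuals with trait $x\in\R$. They reproduce at rate $r(x)$, compete through a kernel $I$, and undergo mutations of size $\ep$. On the time scale of evolution, a standard description is
\begin{equation}\label{classical}
\partial_t u_\ep=\frac1\ep\,(r-I\star u_\ep)\,u_\ep+M_\ep(u_\ep),
\end{equation}
where $M_\ep$ is the mutation operator. As $\ep\to0$, the function $\pe=\ep\log u_\ep$ approaches a solution $\varphi\le0$ of a Hamilton--Jacobi equation, and the population concentrates on $\{\varphi=0\}$. To close the limit equation, one has to recover the limit of $u_\ep$ from $\varphi$.

\subsection{The correction for small populations}
In Eq.~\eqref{classical}, a subpopulation of size $e^{-C/\ep}$ never dies out and may later take over. To remove this artifact, Jabin \cite{J} added a mortality $D_\ep$ which grows with the distance to the set $A_\ep(t)$ where $u_\ep$ exceeds a power of $\ep$.

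This creates a new difficulty. The threshold disappears in the limit of $\pe$, so uniform convergence does not prevent $A_\ep(t)$ from being much smaller than $\{\varphi(t,\cdot)=0\}$. Most of the work in \cite{J} goes into comparing these two sets.

\subsection{An overview of earlier works}
The scaling in \eqref{classical} goes back to \cite{DJMP}. The limit was justified for one resource in \cite{PB,BMP}. For several resources, Champagnat and Jabin \cite{CJ} closed the equation by means of evolutionarily stable measures, in the sense of \cite{JR}. Other treatments of small populations can be found in \cite{PGau,MBPS} and, starting from a branching process, in \cite{CMMT}. For the correction studied here, the only proof we know is the original one.

Several of our tools are borrowed. Feynman--Kac formulas were used for such limits by Freidlin \cite{Fr}, and in adaptive dynamics by Champagnat and Henry \cite{CH}. The lower bound on the mutation term by semiconvexity and the construction of the stable measure by minimization come from \cite{CJ}, and the uniqueness argument from \cite{JR}. Our Lemma \ref{osc} is a shortened form of \cite[Lemmas 4.4 and 4.5]{J}. The verification of the limit equation imitates the classical one for the Hopf--Lax formula \cite[\S3.3]{Ev}. All of these are proved below in the form we need.

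\subsection{The simplification}
The proof in \cite{J} has eleven lemmas. It establishes time continuity of $\{\varphi=0\}$, shows that this set is negligible, deduces time continuity of $A_\ep$ outside exceptional times, and ends with a relative entropy argument.

We replace this chain with one inequality. At a zero of $\varphi$, a localized Feynman--Kac formula bounds $0$ from above by the sum of two nonpositive terms, so both vanish. The first says that $\{\varphi=0\}$ spreads at finite speed. The second gives the convergence of $A_\ep$ to $\{\varphi=0\}$. The limit population can then be identified at a fixed time, and the same local formula yields the Hamilton--Jacobi equation.

\section{The model and the result}
We study
\begin{equation}\label{ueps}
\partial_t u_\ep=\frac1\ep\,(r-I\star u_\ep-D_\ep)\,u_\ep+M_\ep(u_\ep),
\end{equation}
where $M_\ep(f)(x)=\ep^{-1}\int K(z)\,(f(x+\ep z)-f(x))\,dz$. As in \cite{J}, a family of solutions is given and their existence is not discussed. They are positive, belong to $C(\R_+,L^1\cap C_b(\R))$, and satisfy \eqref{ueps} in time-integrated form. Put
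\[
g[\nu]=r-I\star\nu,\qquad g_\ep=g[u_\ep],\qquad G_\ep=g_\ep-D_\ep .
\]
Then $\pe=\ep\log u_\ep$ solves
\begin{equation}\label{phieps}
\partial_t\pe=G_\ep+H_\ep,\qquad H_\ep=\int K(z)\Big(e^{(\pe(t,x+\ep z)-\pe(t,x))/\ep}-1\Big)\,dz .
\end{equation}

The kernel $K\ge0$ is bounded and compactly supported, and for some $R,r_0>0$,
\begin{equation}\label{coef}
\int zK(z)\,dz=0,\qquad r,I\in W^{2,\infty}(\R),\qquad r(x)\le-r_0\ \mbox{ for }|x|>R .
\end{equation}
The competition is strong: $I$ is even and nonnegative, and
\begin{equation}\label{compet}
Q(f):=\iint I(x-y)\,df(x)\,df(y)>0
\end{equation}
for every finite signed measure $f\ne0$. This defines the stable measure of a set.

\begin{prop}\label{stable}
For each closed $\Omega\subset\R$ there is exactly one finite measure $\mu=\mu(\Omega)\ge0$ supported in $\Omega$ such that $g[\mu]\le0$ on $\Omega$ and $g[\mu]=0$ on ${\rm supp}\,\mu$. It is supported in $[-R,R]$ and its mass is bounded independently of $\Omega$.
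\end{prop}

The initial data $\pe^0=\pe(0,\cdot)$ are $C^2$ and satisfy
\begin{equation}\label{init}
\int e^{\pe^0/\ep}dx\le C,\qquad \partial_{xx}\pe^0\ge-C,\qquad \pe^0\to\varphi^0\ \mbox{ locally uniformly}.
\end{equation}
The threshold $\fe$ and the set of traits above it are given by
\begin{equation}\label{size}
\ep\log\frac1\ep\le\fe\le C\ep\log\frac1\ep,\qquad A_\ep(t)=\{x:\ \pe(t,x)\ge-\fe\}.
\end{equation}
The correction $D_\ep$, which may depend on $u_\ep$, is measurable and satisfies
\begin{equation}\label{Dreg}
0\le D_\ep\le C,\qquad |\partial_xD_\ep|+\fe\,|\partial_{xx}D_\ep|\le C,\qquad D_\ep(t,\cdot)=0\ \mbox{ on }A_\ep(t).
\end{equation}

Write $d(x,\Omega)$ for the distance to $\Omega$, with $d(x,\emptyset)=\infty$, and $d_1=\min(1,d)$. Let $\gamma_\ep(t)$ be the supremum of $\max(g_\ep(t,\cdot),0)$ over $A_\ep(t)$, or $0$ if this set is empty. The correction has to be strong enough: for some $c>0$ and $\eta_\ep\to0$,
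\begin{equation}\label{Ddom}
G_\ep(t,x)\le\gamma_\ep(t)-c\,d_1(x,A_\ep(t))+\eta_\ep .
\end{equation}
Finally we prescribe its limiting shape. If, for some $t$ and along some sequence $\ep\to0$, one has $\pe(t,\cdot)\to f$ locally uniformly and $d(\cdot,A_\ep(t))\to d(\cdot,\{f=0\})$ pointwise, then we require
\begin{equation}\label{Dlim}
D_\ep(t,x)\longrightarrow\min\big(\kappa\,d(x,\{f=0\}),\,D_0\big)\quad\mbox{for all }x .
\end{equation}
The convergence of the sets $A_\ep(t)$ is not assumed. It is the main point to prove.

The basic example, proposed in \cite[\S1.4]{J}, is a regularized distance with large constants. Mollify $\min(\kappa\,(d(\cdot,A_\ep(t))-\fe)_+,D_0)$ at scale $\fe$. The result satisfies \eqref{Dreg} and differs from $\min(\kappa\,d(\cdot,A_\ep(t)),D_0)$ by $O(\fe)$, which gives \eqref{Dlim}. By Lemma \ref{apriori}, $g_\ep$ has a Lipschitz constant $\ell$ in $x$ that does not depend on $D_\ep$. Hence $g_\ep\le\min(\gamma_\ep+\ell\,d(\cdot,A_\ep),\sup r)$, and \eqref{Ddom} holds as soon as $\kappa>\ell$ and $D_0>\sup r$.

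\begin{theorem}\label{main}
Assume \eqref{coef}--\eqref{Dlim}. Along a subsequence, $\pe$ converges locally uniformly on $\R_+\times\R$ to a locally Lipschitz function $\varphi\le0$ with $\varphi(0,\cdot)=\varphi^0$. Set $Z(t)=\{\varphi(t,\cdot)=0\}$ and $u(t)=\mu(Z(t))$. Then, for every $T>0$:

\smallskip\noindent
(i) With $H(p)=\int K(z)(e^{pz}-1)\,dz$, one has almost everywhere
\begin{equation}\label{HJ}
\partial_t\varphi=r-I\star u-\min\big(\kappa\,d(x,Z(t)),D_0\big)+H(\partial_x\varphi).
\end{equation}
(ii) $I\star u_\ep\to I\star u$ in $L^p([0,T],C_b(\R))$ for every $p<\infty$.

\smallskip\noindent
(iii) The map $t\mapsto u(t)$ is narrowly continuous on $(0,T]$ and extends continuously to $[0,T]$. Moreover $\|I\star u(t)-I\star u(s)\|_\infty\le C|t-s|^{1/2}$ for $s,t\in(0,T]$.
\end{theorem}

This is \cite[Theorem 2.1]{J}, with some assumptions removed. We do not use the condition \cite[(2.9)]{J} on the measure of the sets $\{|g[\mu]|\le\nu\}$, the lower bound on the initial mass, or the Lipschitz bound on $\pe^0$ that enters \cite[Lemma 4.1]{J}. The printed statement of \cite{J} has to be made precise in four places.
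\begin{enumerate}
\item It takes $r$ compactly supported, which contradicts $r\le-r_0$ at infinity. The regularity in \eqref{coef}, the evenness of $I$, and the signs of $K$, $I$, $D_\ep$ are those used in the proof there.
\item It expresses the strength of the correction by $|\partial_xD_\ep|\ge2|r'|$ away from $A_\ep$, the slope $\kappa$ being taken large in \cite[\S1.4]{J}. This inequality ignores $I\star u_\ep$ and is not sufficient by itself (see \S\ref{remarks}). Our \eqref{Ddom} is the property of $D_\ep$ invoked in the proofs of \cite[Lemmas 4.2, 4.6 and 4.8]{J}.
\item It states \eqref{Dlim} for a fixed function $f$. We state it along sequences, which is how it is applied in \cite[Lemma 4.11]{J}.
\item Continuity at $t=0$ must be understood as in (iii), since $u(0^+)$ can differ from $\mu(\{\varphi^0=0\})$ (see \S\ref{remarks}).
\end{enumerate}

Section \ref{secprop} proves Prop.~\ref{stable} and Section \ref{secproof} proves the theorem. Throughout, $\ep$ is small, and constants $C$ may depend on $T$ and on the data but not on $\ep$.

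\section{Proof of Prop.~\ref{stable}}\label{secprop}
By compactness, $Q$ has a positive minimum $q$ on the probability measures on $[-R,R]$. Since $I\ge0$, every finite measure $\nu\ge0$ satisfies $Q(\nu)\ge q\,\nu([-R,R])^2$. Together with \eqref{coef}, this gives a constant $m_*$ such that
\begin{equation}\label{coercive}
\int g[\nu]\,d\nu=\int r\,d\nu-Q(\nu)\le r_0\,(m_*-\nu(\R)).
\end{equation}
Define the energy
\[
E(\nu)=\frac12Q(\nu)-\int r\,d\nu .
\]
It is narrowly continuous and coercive on the nonnegative measures on $\Omega\cap[-R,R]$, so it has a minimizer $\mu$ there. The variations $\mu+s\delta_x$ and $(1\pm s)\mu$ give $g[\mu]\le0$ on $\Omega\cap[-R,R]$ and $\int g[\mu]\,d\mu=0$. Also $g[\mu]\le-r_0$ outside $[-R,R]$. Thus $\mu$ is a solution, and $\mu(\R)\le m_*$ by \eqref{coercive}. Two solutions coincide because
\[
Q(\mu_1-\mu_2)=\int g[\mu_2]\,d\mu_1+\int g[\mu_1]\,d\mu_2\le0 .
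\]
\cqfd

We also record the Cauchy--Schwarz inequality for $Q$, applied to $f$ and $\delta_x$:
\begin{equation}\label{CS}
\|I\star f\|_\infty^2\le I(0)\,Q(f).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{secproof}
\subsection{A priori estimates}
Let $X$ be the compound Poisson process with generator $M_\ep$. It starts from $0$ and makes jumps $\ep z$ at rate $K(z)\,dz/\ep$. Once $G_\ep$ is regarded as a given coefficient, \eqref{ueps} is linear in $u_\ep$. Iterating Duhamel's formula, whose $n$-th term corresponds to the paths with $n$ jumps, gives for $h=t-s\ge0$
\begin{equation}\label{FK}
u_\ep(t,x)=\EE\,e^{F(x)/\ep},\quad F(x)=\pe(s,x+X_h)+\int_0^hG_\ep(t-\sigma,x+X_\sigma)\,d\sigma .
\end{equation}

\begin{lemma}\label{apriori}
The mass $\int u_\ep\,dx$ is bounded by a constant independent of $\ep$ and $D_\ep$. On $[0,T]\times\R$,
\begin{equation}\label{bounds}
\pe\le C\fe,\qquad H_\ep\ge-\lambda_\ep,\quad\mbox{where }\lambda_\ep=C\ep/\fe\to0 .
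\end{equation}
For each $\rho>0$ there is $L$ such that, for $t\le T$, $|x|\le\rho$ and all $y\in\R$,
\begin{equation}\label{lip}
|\pe(t,x)|+|\partial_t\pe(t,x)|\le L,\qquad \pe(t,y)\le\pe(t,x)+L|y-x| .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} {\em Step 1: The mass.} By \eqref{coercive}, $\ep\frac d{dt}\int u_\ep\le r_0(m_*-\int u_\ep)$, which gives the bound. Consequently $|G_\ep|+|\partial_xG_\ep|+\fe|\partial_{xx}G_\ep|\le C$.

\medskip
{\em Step 2: Semiconvexity.} Take $s=0$ in \eqref{FK}. For every path, $F(x)+Cx^2/\fe$ is convex. By H\"older's inequality, so is $\pe(t,x)+Cx^2/\fe$. Hence for each $(t,x)$ there is $p$ such that
\[
\frac{\pe(t,x+\ep z)-\pe(t,x)}\ep\ge pz-C\frac\ep\fe\,z^2\qquad\mbox{for all }z .
\]
Since $e^a-1\ge a$ and $\int zK=0$, we get $H_\ep\ge-C\ep/\fe$. Exponentiating and integrating over $|z|\le1$ gives $\ep\,u_\ep(t,x)\le C\int u_\ep$, hence $\pe\le C\fe$.

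\medskip
{\em Step 3: Lipschitz bounds.} Let $\theta=|y-x|\le1$, so that $y=(1-\theta)x+\theta(x\pm1)$. As $\pe^0$ is uniformly semiconvex and bounded above, $\pe^0(y)\le(1-\theta)\pe^0(x)+C\theta$. As $G_\ep$ is bounded and Lipschitz in $x$, it follows that $F(y)\le(1-\theta)F(x)+C\theta$, still with $s=0$. Jensen's inequality for $a\mapsto a^{1-\theta}$ then yields
\[
\pe(t,y)\le\pe(t,x)+(C-\pe(t,x))\,|y-x| .
\]
This remains true for $|y-x|>1$ because $\pe\le C$. By \eqref{phieps} and \eqref{bounds}, $\pe(t,x)\ge\pe^0(x)-Ct$. So $\pe$ is locally bounded and the second part of \eqref{lip} holds. It implies a local upper bound on $H_\ep$, hence the bound on $\partial_t\pe$.\cqfd

\subsection{A local form of the Feynman--Kac formula}
The next lemma says that only paths of bounded speed matter in \eqref{FK}.

\begin{lemma}\label{local}
Let $\rho$, $L$ be as in Lemma \ref{apriori}. There is $V$, independent of $\ep$, with the following property. Let $0\le s<t\le T$, $|x|\le\rho$, $|p|\le L$, and put $h=t-s$, $B=[x-Vh,x+Vh]$. Then
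\[
m_--\ep\log2\le\pe(t,x)-hH(p)\le m_++\ep\log2,
\]
where
\[
m_+=\max_{y\in B}\big(\pe(s,y)-p(y-x)\big)+\int_s^t\max_BG_\ep(\sigma,\cdot)\,d\sigma
\]
and $m_-$ is the same expression with both maxima replaced by minima.
\end{lemma}

\noindent{\bf Proof.} Let $Y$ be the total length of the jumps of $X$ up to time $h$. Put $k=\int K$ and $\Lambda=\int K(z)(e^{(L+1)|z|}-1)\,dz$. The exponential formula for compound Poisson processes gives
\[
\EE\,e^{pX_h/\ep}=e^{hH(p)/\ep},\qquad \EE\,e^{(L+1)Y/\ep}=e^{h\Lambda/\ep}.
\]
Let $W$ be either $F(x)-\pe(s,x)$ or $pX_h$. By \eqref{lip}, $W\le LY+Ch$. With probability $e^{-kh/\ep}$ there is no jump, and then $W\ge-Ch$. So, for $V=2C+k+\Lambda$ and $S=\{Y\le Vh\}$,
\[
\EE[e^{W/\ep};S^c]\le e^{(C-V+\Lambda)h/\ep}=e^{-(C+k)h/\ep}\le\EE[e^{W/\ep};S].
\]
Thus $S$ carries at least half of $\EE\,e^{F(x)/\ep}$ and at least half of $\EE\,e^{pX_h/\ep}$. On $S$ the path $x+X$ stays in $B$, so $m_-\le F(x)-pX_h\le m_+$. Therefore
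\[
\tfrac12\,e^{m_-/\ep}\,\EE\,e^{pX_h/\ep}\le u_\ep(t,x)\le2\,e^{m_+/\ep}\,\EE\,e^{pX_h/\ep},
\]
which is the claim.\cqfd

\subsection{Control of the growth rate}
\begin{lemma}\label{osc}
For almost every $t$,
\begin{equation}\label{energy}
\frac d{dt}E(u_\ep)+\frac1\ep\int g_\ep^2\,u_\ep\,dx\le\frac C\ep\int_{-R}^RD_\ep u_\ep\,dx+C\ep\le C .
\end{equation}
Moreover $\int_0^T\!\int g_\ep^2\,u_\ep\,dx\,dt\le C\ep$ and $\int_0^T\gamma_\ep\,dt\to0$.
\end{lemma}

\noindent{\bf Proof.} {\em Step 1: The energy.} By \eqref{size} and \eqref{Dreg}, $D_\ep u_\ep\le\ep D_\ep\le C\ep$. A change of variables and $\int zK=0$ give $|\int\psi\,M_\ep(u_\ep)|\le C\ep\|\psi''\|_\infty$ for $\psi\in W^{2,\infty}$. Hence
\[
\frac d{dt}E(u_\ep)=-\int g_\ep\,\partial_tu_\ep=-\frac1\ep\int g_\ep^2\,u_\ep+\frac1\ep\int g_\ep D_\ep u_\ep+O(\ep).
\]
Since $g_\ep\le-r_0$ outside $[-R,R]$, this proves \eqref{energy}. As $E(u_\ep)$ is bounded, integration in time gives the second claim, on any bounded interval.

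\medskip
{\em Step 2: The variation of $g_\ep$.} We have $D_\ep u_\ep\le C\ep$ on $[-R,R]$ and $D_\ep\le C|g_\ep|$ elsewhere. So $\partial_tg_\ep=-I\star\partial_tu_\ep$ satisfies $\|\partial_tg_\ep\|_\infty\le C+C\ep^{-1}\int|g_\ep|\,u_\ep$. By Cauchy--Schwarz and Step 1, its integral over $[0,T+1]$ is at most $C\ep^{-1/2}$. With $h=\ep^{3/4}$, the function $\omega_\ep(t)=\int_t^{t+h}\|\partial_tg_\ep(s)\|_\infty\,ds$ therefore satisfies
\[
\int_0^T\omega_\ep\,dt\le Ch\,\ep^{-1/2}\to0 .
\]

{\em Step 3: The bound on $\gamma_\ep$.} Let $t\le T$ be a Lebesgue point of $D_\ep(\cdot,x)$ for all rational $x$, hence for all $x$ by \eqref{Dreg}. Then \eqref{phieps} holds classically at time $t$. Let $x\in A_\ep(t)$ and suppose that
\[
a:=g_\ep(t,x)-\omega_\ep(t)-\lambda_\ep>0 .
\]
At $s=t$, and at almost every $s\in[t,t+h]$ such that $x\in A_\ep(s)$, we have $D_\ep(s,x)=0$ and so $\partial_t\pe(s,x)\ge a$. Thus $\pe(\cdot,x)$ exceeds $-\fe$ just after $t$ and cannot return to this level before $t+h$. It follows that $-\fe+ah\le\pe(t+h,x)\le C\fe$. Consequently
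\[
\gamma_\ep(t)\le\omega_\ep(t)+\lambda_\ep+C\fe/h\quad\mbox{for a.e. }t,
\]
and the right-hand side tends to $0$ in $L^1(0,T)$.\cqfd

\subsection{Passing to the limit in the sets $A_\ep$}
By Lemma \ref{apriori} and the Arzel\`a--Ascoli theorem, a subsequence of $\pe$ converges locally uniformly to a locally Lipschitz $\varphi\le0$, with $\varphi(0,\cdot)=\varphi^0$. Every limit of points of $A_\ep(t)$ lies in $Z(t)$, so
\begin{equation}\label{easy}
\liminf_{\ep\to0}d(y,A_\ep(t))\ge d(y,Z(t))\qquad\mbox{for all }t,y .
\end{equation}
The reverse inequality is the heart of the proof.

\begin{lemma}\label{sets}
Let $V$ be as in Lemma \ref{local}. If $0\le s<t\le T$, $x\in Z(t)$ and $|x|\le\rho$, then
\begin{equation}\label{speed}
d(x,Z(s))\le V(t-s).
\end{equation}
Moreover, for every $y\in\R$, $d_1(y,A_\ep(\cdot))\to d_1(y,Z(\cdot))$ in $L^1(0,T)$.
\end{lemma}

\noindent{\bf Proof.} Write $\delta_\ep(t,y)=d_1(y,A_\ep(t))$ and $\delta(t,y)=d_1(y,Z(t))$. Both are $1$-Lipschitz in $y$. Apply the upper bound of Lemma \ref{local} with $p=0$, insert \eqref{Ddom}, and let $\ep\to0$. Since $\int_0^T\gamma_\ep\to0$,
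\begin{equation}\label{key}
0=\varphi(t,x)\le\max_B\varphi(s,\cdot)-c\,\limsup_{\ep\to0}\int_s^t\min_B\delta_\ep(\sigma,\cdot)\,d\sigma .
\end{equation}
Both terms on the right are nonpositive, so both vanish. The first gives \eqref{speed}. The second gives $\limsup\int_{t-h}^t\delta_\ep(\sigma,x)\,d\sigma\le Vh^2$.

Now fix $y$ and take $\rho=|y|+1$. If $\delta(t,y)<1$, we choose for $x$ a point of $Z(t)$ closest to $y$ and obtain
\[
\limsup_{\ep\to0}\frac1h\int_{t-h}^t\delta_\ep(\sigma,y)\,d\sigma\le\delta(t,y)+Vh .
\]
If $\delta(t,y)=1$ this is trivial. Integrate over $t\in(h,T)$, use Fatou's lemma, and let $h\to0$. The result is
\[
\limsup_{\ep\to0}\int_0^T(\delta_\ep-\delta)(t,y)\,dt\le0 .
\]
By \eqref{easy}, $(\delta-\delta_\ep)_+(\cdot,y)\to0$ in $L^1(0,T)$. We conclude from the identity $|\delta_\ep-\delta|=\delta_\ep-\delta+2(\delta-\delta_\ep)_+$.\cqfd

\subsection{Passing to the limit in the equation}\label{final}
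We extract once more, diagonally in $T$ and in rational $y$. By Lemmas \ref{osc} and \ref{sets}, almost every $t>0$ is then {\em good}, in the sense that
\[
\gamma_\ep(t)\to0,\qquad\int g_\ep^2\,u_\ep(t,x)\,dx\to0,\qquad d_1(\cdot,A_\ep(t))\to d_1(\cdot,Z(t)).
\]
The last convergence holds at rational points, hence everywhere.

\medskip
{\em Step 1: The correction.} At a good time, each point of $Z(t)$ is a limit of points of $A_\ep(t)$. With \eqref{easy}, this gives $d(\cdot,A_\ep(t))\to d(\cdot,Z(t))$. So \eqref{Dlim} applies, and $D_\ep(t,\cdot)$ converges to $D(t,\cdot):=\min(\kappa\,d(\cdot,Z(t)),D_0)$.

\medskip
{\em Step 2: The population.} Fix a good time $t$. Since $g_\ep^2\ge r_0^2$ outside $[-R,R]$, the measures $u_\ep(t)$ are tight. Let $\nu$ be a narrow limit point. Along the corresponding sequence $Q(u_\ep(t)-\nu)\to0$, so $g_\ep(t,\cdot)\to g[\nu]$ uniformly by \eqref{CS}. Then:
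\begin{itemize}
\item $\nu$ is supported in $Z(t)$, as $u_\ep(t)\to0$ locally uniformly outside $Z(t)$;
\item $g[\nu]=0$ on ${\rm supp}\,\nu$, as $\int g[\nu]^2\,d\nu=0$;
\item $g[\nu]\le0$ on $Z(t)$, as $\gamma_\ep(t)\to0$ and $Z(t)$ is approached by $A_\ep(t)$.
\end{itemize}
By Prop.~\ref{stable}, $\nu=u(t)$. Hence, at every good time, $u_\ep(t)\to u(t)$ narrowly and $I\star u_\ep(t)\to I\star u(t)$ uniformly. Dominated convergence gives (ii).

\medskip
{\em Step 3: The equation.} At good times $G_\ep\to G:=g[u]-D$ locally uniformly in $x$. So the inequalities of Lemma \ref{local} pass to the limit, with $\varphi$ and $G$ in place of $\pe$ and $G_\ep$. For almost every $(t,x)$, the function $\varphi$ is differentiable at $(t,x)$ and $t$ is a Lebesgue point of $G(\cdot,x)$. At such a point take $p=\partial_x\varphi(t,x)$, which satisfies $|p|\le L$ by \eqref{lip}. Since $G$ is uniformly Lipschitz in $x$, the limits of $m_+$ and $m_-$ both equal
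\[
\varphi(t,x)-h\,\partial_t\varphi(t,x)+h\,G(t,x)+o(h)\qquad\mbox{as }h\to0 .
\]
They enclose $\varphi(t,x)-hH(p)$. Dividing by $h$ gives \eqref{HJ}, and (i) is proved.

\subsection{Continuity in time of the population}
Let $e(t)=E(u(t))$ and $0<s<t\le T+1$. The function $g[u(s)]$ is uniformly Lipschitz, nonpositive on $Z(s)$, and zero on ${\rm supp}\,u(s)$. By \eqref{speed} with $\rho=R$, it is at most $C(t-s)$ on ${\rm supp}\,u(t)$. Expanding the quadratic functional $E$ at $u(s)$, we find
\begin{equation}\label{expand}
\frac12Q(u(t)-u(s))=e(t)-e(s)+\int g[u(s)]\,du(t)\le e(t)-e(s)+C(t-s).
\end{equation}
In particular $e(t)+Ct$ is nondecreasing.

If $s$ and $t$ are good, \eqref{energy} gives $e(t)-e(s)\le C(t-s)$ in the limit. By the monotonicity just proved, this extends to all $0<s<t\le T$: use good times $s'\uparrow s$ and $t'\downarrow t$. So \eqref{expand} becomes
\[
Q(u(t)-u(s))\le C(t-s),\qquad0<s<t\le T .
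\]
The H\"older bound follows from \eqref{CS}. The nonnegative measures on $[-R,R]$ of mass at most $m_*$ form a narrowly compact set. On this set $Q(\nu-\nu')^{1/2}$ is a continuous metric, so it induces the narrow topology. Thus $u$ is uniformly continuous on $(0,T]$ and extends to $t=0$. This proves (iii) and completes the proof of Theorem \ref{main}.\cqfd

\subsection{Concluding remarks}\label{remarks}
These remarks concern the statement of the theorem and are not used in its proof.

\medskip
{\em Survival.} Theorem \ref{main} allows extinction. Assume in addition, as in \cite{J}, that $r>0$ on some $[-R_0,R_0]$ and that $\inf_\ep\int_{-R_0}^{R_0}u_\ep(0,x)\,dx>0$. Then $u(t)\ne0$ for all $t>0$, and so $\max\varphi(t,\cdot)=0$.

To see this, note that $D_\ep u_\ep/\ep$ is bounded and tends to $0$ almost everywhere: $u_\ep/\ep\to0$ where $\varphi<0$, and $D_\ep u_\ep/\ep\le D_\ep\to0$ where $\varphi=0$. By \eqref{energy}, $E(u_\ep)$ is nonincreasing up to a uniform error $o(1)$. Hence $e=-Q(u)/2$ is nonincreasing for $t>0$.

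If $u$ vanished at a positive time, we would thus have $E(u_\ep)\ge-o(1)$ on a fixed interval $[0,t_0]$. Since $\ep\frac d{dt}\int u_\ep\le-E(u_\ep)-Q(u_\ep)/2$, this gives $\int_0^{N\ep}Q(u_\ep)\,dt\le C\ep$ for fixed $N$ and small $\ep$, with $C$ independent of $N$. By \eqref{CS}, $\int_0^{N\ep}\|I\star u_\ep\|_\infty\,dt\le C\ep\sqrt N$. Take a smooth cutoff $\psi$, equal to $1$ on $[-R_0,R_0]$ and supported in $\{r\ge a\}$ for some $a>0$. Then $m_\ep=\int\psi\,u_\ep$ satisfies
\[
\ep\,m_\ep'\ge(a-\|I\star u_\ep\|_\infty)\,m_\ep-C\ep .
\]
So $\liminf m_\ep(N\ep)\ge e^{aN-C\sqrt N}\inf_\ep m_\ep(0)$, which contradicts the mass bound for large $N$.

\medskip
{\em The initial time.} Consider the basic example with $\kappa\ge2D_0$, and with $r$ even and positive on $[-2,2]$. Let $\varphi^0\le0$ be smooth, decrease linearly at infinity, and vanish only at two nondegenerate maxima $\pm1$. Take $\pe^0=\varphi^0+\frac\ep2\log\frac1\ep-\sqrt\ep\,\chi$, where $\chi$ is smooth, $\chi=1$ on $\R_+$ and $\chi=0$ on $(-\infty,-1/2]$. By symmetry, $\mu(\{-1,1\})$ charges the point $1$.

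Let $J=[3/4,5/4]$. Choose $t_1>0$ such that $Vt_1\le1/4$ and $A_\ep(t)\cap[0,2]\subset J$ for $t\le t_1$ and small $\ep$. Until $A_\ep$ first meets $[0,2]$, we have $G_\ep\le-c'<0$ on $[1/2,3/2]$. Up to that time, and for $t\le t_1$, Lemma \ref{local} gives $\pe\le-\sqrt\ep/2-c't$ on $J$. Since $\sqrt\ep\gg\fe$, that time exceeds $t_1$. Hence $Z(t)\cap J=\emptyset$ for $0<t\le t_1$, and $u(0^+)\ne\mu(\{\varphi^0=0\})$.

\medskip
{\em The strength of the correction.} Take $I(x)=e^{-x^2}$, $\kappa=1/10$ and $r=1$ on $[-2,2]$. If $r$ decreases slowly to a negative constant and $D_0$ is large, this is compatible with $|\partial_xD_\ep|\ge2|r'|$. Let $\varphi^0$ vanish only at $0$ and have a second local maximum $\varphi^0(1)=-\eta$. Let $U_0$ and $U_1$ be the closed intervals of radius $1/100$ around $0$ and $1$. With $\varphi^0$ otherwise uniformly negative and $\eta$ small, \eqref{lip} keeps $Z(t)$ in $U_0\cup U_1$ for $t\le3\eta$.

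Suppose that the limit solves \eqref{HJ} with $\max\varphi=0$. As long as $Z(t)\subset U_0$, we have $g[u]>1/2$ on $U_1$, and so $\partial_t\varphi\ge1/3$ there because $H\ge0$. Thus $Z(t)$ meets $U_1$ at a first time in $(0,3\eta]$. At that time $g[u]\le0$ at some point of $U_1$, so $u$ jumps. Continuity therefore requires a condition such as \eqref{Ddom}, which compares $D_\ep$ with the whole growth rate.

\end{document}
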